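\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\I{\mathbb{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\OMC}{OMC}

\title{\bf A short proof of the Aza\"{\i}s--Pham formula for the tail of the maximum of a Gaussian field on non locally convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aza\"{\i}s and Pham obtained three terms for the tail of the maximum of a smooth stationary Gaussian field on a planar set with concave corners. We give a direct proof of their theorem. The first-moment Rice formula expresses the tail, for an arbitrary compact set, as a Gaussian integral of the distance to that set, with an explicit error. The theorem then reduces to computing the area of a tube. The proof uses no Euler characteristic approximation, no second moment estimate and no induction on the corners. It also shows that every planar compact set with a second-order Steiner expansion has the corresponding tail expansion.
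\end{abstract}

\textbf{Key-words:} Gaussian fields, distribution of the maximum, Rice formula, Steiner formula, Wills functional.

\textbf{Classifications:} 60G15, 60G60, 60G70.

\section{Introduction}

Let $X$ be a smooth, centered, stationary Gaussian field in the plane, with $\Var X(t)=1$ and $\Var X'(t)=I_2$, and let $M_S$ be its maximum on a compact set $S$. The law of $M_S$ is hardly ever explicit, so one looks for an expansion of $\PP(M_S\ge u)$ as $u\to\infty$.

The double-sum method \cite{Pit} gives the leading term. Further terms come from the tube method of Sun \cite{Sun} and Takemura and Kuriki \cite{TK,TK2}, from the Euler characteristic method \cite{TTA,AT}, and from the direct method of Aza\"{\i}s and Wschebor \cite{AW08,AW}. For a sufficiently regular, locally convex set they yield
\begin{equation}\label{tail}
\PP(M_S\ge u)=\frac{\sigma_2(S)}{2\pi}\,u\varphi(u)+\frac{L_1}{2\sqrt{2\pi}}\,\varphi(u)+L_0\,\overline\Phi(u)+o\big(u^{-1}\varphi(u)\big),
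\end{equation}
where $L_1$ and $L_0$ are the coefficients in the Steiner formula for the area of the $\epsilon$-tube around $S$:
\begin{equation}\label{steiner}
\sigma_2(S^{+\epsilon})=\sigma_2(S)+L_1\epsilon+\pi L_0\epsilon^2+o(\epsilon^2)\qquad(\epsilon\to0).
\end{equation}
For much rougher sets, Aza\"{\i}s and Wschebor \cite{AWf} obtained one or two terms by enclosing the excursion set between two balls.

Aza\"{\i}s and Pham \cite{AP} proved \eqref{tail} and \eqref{steiner} for piecewise smooth sets with concave corners, where $L_0$ is no longer the Euler characteristic. Theirs is the only proof we know. It starts from the locally convex case, which rests on the validity of the Euler characteristic approximation. It then removes the concave points one by one, by inclusion--exclusion and four cutting constructions. The intersection terms are evaluated with the two balls of \cite{AWf}, which require a bound on the second factorial moment of the number of local maxima. This raises the following question:

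\medskip
\textit{Can \eqref{tail} be deduced directly from \eqref{steiner}, without using the shape of $S$?}
\medskip

We show that it can. For every compact set $S$, the tail equals
\begin{equation}\label{wills}
\frac{u\varphi(u)}{2\pi}\int_{\R^2}e^{-u^2\dist(t,S)^2/2}\,dt
\end{equation}
up to a small error (Proposition \ref{prop}). The difficulty is that the excursion set differs from a disc by a relative amount of order $1/u$, which is enough to affect the third term of \eqref{tail}. We split the effect of this difference into two parts. One is linear in a centered Gaussian field and has mean zero. The other is bounded by second differences of the integrand of \eqref{wills}, and these almost cancel on integration. Apart from Gaussian regression, the only probabilistic results quoted are the first-moment Rice formula and the Borell--Sudakov--Tsirelson inequality.

Several ingredients are borrowed. Counting critical points in a ball around $S$, rather than on the strata of $S$, is the idea of \cite{AWf}. The regression at a critical point is the Slepian model \cite{Lin}, and its use to recognize a global maximum follows \cite{TTA,AW08}. The integral in \eqref{wills} is a rescaled Wills functional in Hadwiger's form \cite{Had}; see \cite{Vit} for its Gaussian interpretation and \cite{Kam} for non-convex sets. Cheng, He and Shi \cite{CHS} recently carried out a related second-order analysis for the volume of one excursion component, in which no term of order $1/u$ appears either. We claim no novelty for the tube formula. Besides \cite{AP}, the same corner terms and a Gauss--Bonnet form of the coefficients appear in Cholaquidis \cite{Cho}.

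Section \ref{main} states the theorem, computes the area of the tube and deduces the theorem from Proposition \ref{prop}. Section \ref{examples} gives examples. The proposition is proved in the Appendix.

\subsection*{Hypotheses and notation}

We keep the hypothesis of \cite{AP}.

\textbf{Assumption $A$:} $X$ is defined on a ball $B\subset\R^2$, and
\begin{itemize}
\item[i.] it is Gaussian, centered and stationary;
\item[ii.] its paths are almost surely $\mathcal C^3$;
\item[iii.] $\Var X(t)=1$ and $\Var X'(t)=I_2$;
\item[iv.] $(X(s),X(t),X'(s),X'(t))$ is non-degenerate whenever $s\ne t$;
\item[v.] $(X(t),X'(t),X''(t)\gamma)$ is non-degenerate for every unit vector $\gamma$.
\end{itemize}
We do not use v, and we use iv only to know that $X(s)$ and $X(t)$ have correlation less than $1$.

The set $S$ is non-empty, compact and contained in the interior of $B$. After shrinking $B$ slightly, we may suppose that $B$ is closed and that Assumption $A$ holds on a neighborhood of it. The area is denoted by $\sigma_2$, the standard normal density and tail by $\varphi$ and $\overline\Phi$, and $S^{+\epsilon}=\{t:\dist(t,S)\le\epsilon\}$. The outer Minkowski content is $\OMC(S)=\lim_{\epsilon\to0}\sigma_2(S^{+\epsilon}\setminus S)/\epsilon$. Matrices carry the operator norm.

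\section{Main results}\label{main}

\begin{definition}[\textbf{Sets with piecewise-$\mathcal C^2$ boundary}]\label{sets}
A \emph{core} is a compact planar region bounded by finitely many disjoint, simple, closed, piecewise-$\mathcal C^2$ curves. We consider sets $S$ with finitely many connected components. Each component is either a simple piecewise-$\mathcal C^2$ arc, or a core together with finitely many disjoint such arcs (\emph{whiskers}), each of which meets the core exactly at one of its ends.

Thus $\partial S$ is a finite union of compact, regular, simple $\mathcal C^2$ arcs, the \emph{edges}, which meet only at their ends, the \emph{vertices}. We require the edges leaving a vertex to do so in distinct directions. An edge is \emph{isolated} if it does not bound a core.
\end{definition}

\begin{definition}[\textbf{Gaps and concave angles}]\label{angles}
The edges cut a small neighborhood of a vertex into curvilinear sectors. Those lying outside $S$ are called \emph{gaps}. Each gap has an opening $\omega\in(0,2\pi]$. The \emph{concave angles} of $S$ are the numbers $\beta=\pi-\omega$, one for each gap with $\omega<\pi$.
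\end{definition}

\textbf{Remark.} These definitions cover the sets of \cite[Definitions 1 and 2]{AP}. In the terminology of that paper, a concave binary point or an angle point carries one concave angle, and a concave ternary point carries two. Zero angles contribute nothing, and a gap wider than $\pi$ is never counted as concave. The condition on directions is the condition $\beta<\pi$, without which $\tan(\beta/2)$ is infinite. The other restrictions placed there on ternary points are not needed.

\begin{theorem}[Aza\"{\i}s and Pham \cite{AP}]\label{theo}
Let $X$ satisfy Assumption $A$, and let $S$ have piecewise-$\mathcal C^2$ boundary, with concave angles $\beta_1,\dots,\beta_k$. Then \eqref{tail} and \eqref{steiner} hold with
$$
L_1=\OMC(S),\qquad L_0=\chi(S)-\frac1\pi\sum_{i=1}^k\Big(\tan\frac{\beta_i}{2}-\frac{\beta_i}{2}\Big),
$$
where $\chi(S)$ is the number of components of $S$ minus the number of holes. Moreover $\OMC(S)$ is the total length of the edges, the isolated ones being counted twice.
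\end{theorem}

All the probability is contained in the next statement, which is proved in the Appendix.

\begin{proposition}\label{prop}
Let $X$ satisfy Assumption $A$, and let $S$ be any non-empty compact subset of the interior of $B$. Put $\delta=(\log u)/u$. Then, as $u\to\infty$,
$$
\PP(M_S\ge u)=\frac{u\varphi(u)}{2\pi}\left[\int_{\R^2}e^{-u^2\dist(t,S)^2/2}\,dt
+O\Big(\frac{(\log u)^6}{u^2}\,\sigma_2(S^{+\delta}\setminus S)\Big)\right].
$$
\end{proposition}

For the geometry, define a \emph{side} to be an edge $\gamma$, parametrized by arc length, together with a continuous unit normal $\nu$ pointing into $\R^2\setminus S$. An isolated edge has two sides and any other edge has one. The curvature $\kappa$ of a side is defined by $\nu'=\kappa\gamma'$.

\begin{lemma}\label{tube}
Let $S$ be a compact set whose boundary is a finite union of edges that meet only at vertices and leave each vertex in distinct directions. Let $L$ be the total length of the sides. Then
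$$
\sigma_2(S^{+\epsilon}\setminus S)=L\epsilon+\Big[\frac12\sum_{\rm sides}\int\kappa+\sum_{\rm gaps}a(\omega)\Big]\epsilon^2+o(\epsilon^2),
$$
where $a(\omega)=(\omega-\pi)/2$ if $\omega\ge\pi$, and $a(\omega)=-\cot(\omega/2)$ if $\omega<\pi$.
\end{lemma}

\begin{proof}
For small $\epsilon$ and each side, the map $(s,y)\mapsto\gamma(s)+y\nu(s)$ is injective on $|y|\le\epsilon$ and has Jacobian $1+y\kappa(s)$. Call the image of $0<y\le\epsilon$ the \emph{strip} of the side. The areas of the strips add up to $L\epsilon+\frac12\epsilon^2\sum\int\kappa$. It remains to integrate the bounded function
$$
F_\epsilon=\I_{S^{+\epsilon}\setminus S}-\sum_{\rm sides}\I_{\rm strip}.
$$

Since the directions at each vertex are distinct, there is $K>1$ such that, for small $\epsilon$, a point within $\epsilon$ of two edges is within $K\epsilon$ of a vertex. Let $t\notin\partial S$ be farther than $K\epsilon$ from every vertex. We claim that $F_\epsilon(t)=0$. This is clear if $\dist(t,\partial S)>\epsilon$. Otherwise exactly one edge is within $\epsilon$ of $t$. Its point $p$ nearest to $t$ is not a vertex, so the segment $(p,t]$ is normal to the edge, and it misses $\partial S$. Hence $t$ lies in exactly one strip if $t\notin S$, and in none if $t\in S$.

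Now magnify by $1/\epsilon$ around a vertex $v$. The edges at $v$ converge to their tangent rays, in the $\mathcal C^1$ sense on bounded sets, and each gap converges to a sector $\Omega$. So, for $z$ outside finitely many lines and circles, $F_\epsilon(v+\epsilon z)$ converges to the sum over the gaps at $v$ of
$$
\I_{T}(z)-\I_{R_1}(z)-\I_{R_2}(z).
$$
Here $T=\{z\in\Omega:\dist(z,\partial\Omega)\le1\}$, and $R_1,R_2$ are the half-strips of width $1$ erected on the two rays of $\Omega$, on the side of $\Omega$.

If $\omega\ge\pi$, then $T$ consists of $R_1$, $R_2$ and a sector of the unit disc of angle $\omega-\pi$. If $\omega<\pi$, the bisector of $\Omega$ cuts $T$ into two pieces, and the $i$-th piece is $R_i$ minus a right triangle with legs $1$ and $\cot(\omega/2)$. In both cases the displayed function has integral $a(\omega)$. Dominated convergence on $\|z\|\le K$ gives $\epsilon^{-2}\int F_\epsilon\to\sum a(\omega)$.
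\end{proof}

\subsection*{Proof of the main theorem}

$\bullet$ \textit{The tube.} We first check that
\begin{equation}\label{gb}
\sum_{\rm sides}\int\kappa+\sum_{\rm gaps}(\omega-\pi)=2\pi\chi(S).
\end{equation}
For a core, this is the theorem of turning tangents \cite[Section 4-5]{dC}: an outer boundary contributes $2\pi$ and the boundary of a hole contributes $-2\pi$. Along a whisker or a lone arc, the two sides have opposite curvatures, and the two gaps at an intermediate vertex have opposite values of $\omega-\pi$. A free end contributes $\pi$. An attached end splits one gap into two, and so contributes $-\pi$. Thus a whisker adds $0$ and a lone arc adds $2\pi$, which proves \eqref{gb}.

For a gap with $\omega=\pi-\beta<\pi$ we have
$$
a(\omega)=\frac{\omega-\pi}{2}-\Big(\tan\frac\beta2-\frac\beta2\Big).
$$
Lemma \ref{tube} and \eqref{gb} therefore give \eqref{steiner}, with $L_1=L=\OMC(S)$ and the announced value of $L_0$.

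\medskip
$\bullet$ \textit{The tail.} From here on we use only \eqref{steiner}. Since $e^{-b^2/2}=\int_b^\infty ye^{-y^2/2}dy$, Fubini's theorem gives
\begin{equation}\label{layer}
\int_{\R^2}e^{-u^2\dist(t,S)^2/2}\,dt=\int_0^\infty\sigma_2(S^{+y/u})\,ye^{-y^2/2}\,dy.
\end{equation}
As $S$ is bounded, the remainder in \eqref{steiner} divided by $\epsilon^2$ is bounded on $(0,\infty)$. By dominated convergence, \eqref{layer} equals
$$
\sigma_2(S)+\sqrt{\frac\pi2}\,\frac{L_1}{u}+\frac{2\pi L_0}{u^2}+o(u^{-2}).
$$
Also $\sigma_2(S^{+\delta}\setminus S)=O(\delta)$, so the error inside the brackets of Proposition \ref{prop} is $O(u^{-3}(\log u)^7)$. Multiplying by $u\varphi(u)/(2\pi)$ and using $\overline\Phi(u)\sim\varphi(u)/u$, we obtain \eqref{tail}. \qed

\section{Examples}\label{examples}

The last step applies equally when $\sigma_2(S^{+\epsilon}\setminus S)$ is, up to $o(\epsilon^2)$, a finite sum of terms $b\epsilon^\alpha$ with $0<\alpha\le2$. By \eqref{layer}, each term contributes
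\begin{equation}\label{rule}
\frac{b}{2\pi}\,2^{\alpha/2}\,\Gamma(1+\alpha/2)\,u^{1-\alpha}\varphi(u)
\end{equation}
to the tail, and the error is still $o(u^{-1}\varphi(u))$. In both examples below, $\lambda$ is the total length of $S$.

\subsection{The cross}
Let $S$ consist of two segments crossing at a right angle at their midpoints. Points of order four are excluded in \cite{AP}. There are four gaps of opening $\pi/2$ and four of opening $2\pi$, so Lemma \ref{tube} gives $\sigma_2(S^{+\epsilon})=2\lambda\epsilon+(2\pi-4)\epsilon^2+o(\epsilon^2)$. Hence
$$
\PP(M_S\ge u)=\frac{\lambda}{\sqrt{2\pi}}\varphi(u)+\Big(2-\frac4\pi\Big)\overline\Phi(u)+o\big(u^{-1}\varphi(u)\big).
$$

\subsection{Two tangent curves}
Let $S$ consist of a segment and an arc of a circle of radius $R$ that leave a common end in the same direction. The area computation of \cite[Section 3.5]{AP} gives
$$
\sigma_2(S^{+\epsilon})=2\lambda\epsilon-\tfrac83\sqrt R\,\epsilon^{3/2}+\tfrac{3\pi}{2}\epsilon^2+o(\epsilon^2).
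$$
Then \eqref{rule} recovers Proposition 1 of that paper, which needed a separate argument there:
$$
\PP(M_S\ge u)=\frac{\lambda}{\sqrt{2\pi}}\varphi(u)-\frac{8\sqrt R\,\Gamma(7/4)}{2^{1/4}\,3\pi}\,u^{-1/2}\varphi(u)+\frac32\overline\Phi(u)+o\big(u^{-1}\varphi(u)\big).
$$

\section*{Conclusion}

Aza\"{\i}s and Pham conjectured that the Steiner formula governs the tail well beyond the sets they treated. In the plane, and at the precision of their theorem, the proof above confirms this: \eqref{steiner} implies \eqref{tail} for every compact set. The regularity of the boundary serves only to compute $L_1$ and $L_0$.

\section{Appendix}

Throughout, $S$ is an arbitrary non-empty compact subset of the interior of $B$, and
$$
f(t)=e^{-u^2\dist(t,S)^2/2}.
$$

\subsection{Auxiliary lemmas}

The covariance $r(s-t)=\E X(s)X(t)$ is even and of class $\mathcal C^4$, and $r(h)<1$ for $h\neq0$. By Taylor's formula and compactness, there is $c>0$ such that
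\begin{equation}\label{cov}
r(h)=1-\tfrac12\|h\|^2+O(\|h\|^4),\qquad r(h)\le1-2c\|h\|^2\qquad(h\in B-B).
\end{equation}
For $s,t\in B$ and $x\in\R$, put
$$
Z_t(s)=X(s)-r(s-t)X(t)+\langle r'(s-t),X'(t)\rangle,\qquad X_{t,x}(s)=x\,r(s-t)+Z_t(s).
$$
The centered Gaussian field $Z_t$ is uncorrelated with $(X(t),X'(t))$, hence independent of it. Thus $X_{t,x}$ is the field $X$ conditioned on $X(t)=x$ and $X'(t)=0$. We have $Z_t(t)=0$ and $Z_t'(t)=0$. Put
$$
H_t=Z_t''(t)=X''(t)+X(t)I_2,\qquad N_t=\max_{s\in B}\|Z_t''(s)\|.
$$
By stationarity $\E X''_{11}X''_{22}=\E(X''_{12})^2$ and $\E XX''_{ii}=-1$. So $\E\det H_t=-1$, and
\begin{equation}\label{det}
\det(xI_2-H_t)=x^2-x\tr H_t+\det H_t\quad\text{has mean}\quad x^2-1.
\end{equation}

The first two lemmas are standard.

\begin{lemma}[Borell--Sudakov--Tsirelson inequality, see {\cite[Theorem 2.1.1]{AT}}]\label{bst}
Let $Y$ be a continuous centered Gaussian field on a compact metric space, with $\max\Var Y<\sigma^2$. Then there is $C$ such that $\PP(\max|Y|\ge y)\le Ce^{-y^2/(2\sigma^2)}$ for all $y>0$.
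\end{lemma}

\begin{lemma}[Rice formula]\label{rice}
For every bounded Borel function $g\ge0$ on $B\times\mathcal C^2(B)$,
$$
\E\sum_{t\in B:\,X'(t)=0}g(t,X)=\frac1{2\pi}\int_B\int_\R\E\big[\,|\det(xI_2-H_t)|\,g(t,X_{t,x})\big]\varphi(x)\,dx\,dt.
$$
\end{lemma}

This is \cite[Theorem 6.4]{AW} for the zeros of $X'$, with weights depending on $(X,X',X'')$. It applies because $X'$ is Gaussian and $\mathcal C^2$, and $X'(t)$ is standard normal; degenerate zeros are then excluded by \cite[Proposition 6.5]{AW}. The formula is stated there for continuous weights. It extends to Borel weights because both sides are integrals of $g$ against finite measures.

The third lemma is deterministic. Its first inequality is a form of the classical semiconcavity of the squared distance.

\begin{lemma}\label{second}
For $w\in\R^2$ with $u\|w\|\le1$, put
$$
D_w(t)=f(t+w)+f(t-w)-2f(t)+u^2\|w\|^2f(t).
$$
If $p$ is a point of $S$ nearest to $t$, then for every $s\in S$,
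\begin{equation}\label{point}
u^2f(t)\Big[\langle w,s-p\rangle-\tfrac12\big(\|s-t\|^2-\|p-t\|^2\big)\Big]\le D_w(t).
\end{equation}
In particular $D_w=D_{-w}\ge0$. Moreover,
\begin{equation}\label{integ}
\int_{\R^2\setminus S}D_w\le3u^2\|w\|^2\int_{\R^2\setminus S}f.
\end{equation}
\end{lemma}

\begin{proof}
We have $\dist(t+w,S)\le\|s-t-w\|$ and $\dist(t-w,S)\le\|p-t+w\|$. Since $e^y\ge1+y$,
$$
\frac{f(t+w)+f(t-w)}{f(t)}\ge2-\frac{u^2}{2}\big(\|s-t-w\|^2+\|p-t+w\|^2-2\|p-t\|^2\big).
$$
Expanding the squares gives \eqref{point}, and the choice $s=p$ gives $D_w\ge0$.

Since $f(\cdot+w)-f$ has integral zero over $\R^2$, and $f=1$ on $S$,
$$
\int_{\R^2\setminus S}\big(f(t+w)-f(t)\big)dt=\int_S\big(1-f(t+w)\big)dt=\int_{(S+w)\setminus S}(1-f).
$$
On $S+w$ we have $1-f\le(e^{u^2\|w\|^2/2}-1)f\le u^2\|w\|^2f$. The same holds for $-w$, and \eqref{integ} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

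Let $u$ be large and $\ell=\log u$, so that $\delta=\ell/u$. All implied constants are non-random and independent of $t$ and $u$. A quantity is \emph{negligible} if it is $O(u^{-j}\varphi(u))$ for every $j$.

Let $G_t=\{N_t\le\ell\}$. Lemma \ref{bst}, applied to $\gamma^TZ_t''(s)\gamma$ with $s,t\in B$ and $\|\gamma\|=1$, shows that $\sup_tN_t$ has a Gaussian tail. Since $|\det(xI_2-H_t)|\le(x+N_t)^2$, it follows that
\begin{equation}\label{bad}
\varphi(u)\PP(G_t^c)\quad\text{and}\quad\int_u^\infty\E\big[\,|\det(xI_2-H_t)|\,\I_{G_t^c}\big]\varphi(x)\,dx\quad\text{are negligible.}
\end{equation}
On $G_t$, Taylor's formula gives
\begin{equation}\label{taylor}
\|Z_t'(s)\|\le\ell\|s-t\|,\qquad|Z_t(s)|\le\tfrac12\ell\|s-t\|^2\qquad(s\in B).
\end{equation}
Hence, on $G_t$ and for $x\ge u$, we have $0<\det(xI_2-H_t)\le4x^2$ and, by \eqref{cov},
\begin{equation}\label{peak}
X_{t,x}(s)\le x\big(1-c\|s-t\|^2\big)\qquad(s\in B).
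\end{equation}

\medskip
$\bullet$ \textit{Step 1: reduction to a first moment.} Call $t\in B$ a \emph{peak} if $X'(t)=0$, $X(t)\ge u$ and $N_t\le\ell$. At a peak $X=X_{t,X(t)}$, so by \eqref{peak} the point $t$ is the unique maximizer of $X$ on $B$. In particular there is at most one peak.

Suppose that $M_S\ge u$ and that there is no peak. Then the maximum of $X$ on $B$ is attained either on $\partial B$, or at a critical point with $X(t)\ge u$ and $N_t>\ell$. In the first case $X(s)+X(t)\ge2u$ for some $(s,t)\in S\times\partial B$. The maximal variance of this sum is less than $4$, so the probability is negligible by Lemma \ref{bst}. The second case has negligible probability by Lemma \ref{rice} and \eqref{bad}.

Now apply Lemma \ref{rice} to the indicator of $\{X(t)\ge u,\ N_t\le\ell,\ M_S\ge u\}$, noting that replacing $X$ by $X_{t,x}$ leaves $Z_t$ unchanged. Up to a negligible term,
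\begin{equation}\label{first}
\PP(M_S\ge u)=\frac1{2\pi}\int_B\E[\I_{G_t}J_t]\,dt,
\end{equation}
where
$$
J_t=\int_u^\infty\det(xI_2-H_t)\,\I_{\{\max_SX_{t,x}\ge u\}}\,\varphi(x)\,dx.
$$
We shall compare $\E[\I_{G_t}J_t]$ with $u\varphi(u)f(t)$.

\medskip
$\bullet$ \textit{Step 2: points in $S$ and points far from $S$.} If $t\in S$, the indicator in $J_t$ equals $1$. By \eqref{det} and \eqref{bad}, up to a negligible term,
$$
\E[\I_{G_t}J_t]=\int_u^\infty(x^2-1)\varphi(x)\,dx=u\varphi(u)=u\varphi(u)f(t).
$$

Next, let $t\in B$ be arbitrary. Suppose that $G_t$ holds, that $x\ge u$, and that $X_{t,x}(s)\ge u$ for some $s$ with $\|s-t\|>\delta$. Then \eqref{peak} forces $x\ge u+c\ell^2/u$. The integral of $4x^2\varphi(x)$ over these $x$ is $O(u\varphi(u)e^{-c\ell^2})$, which is negligible. So, on $G_t$, we make a negligible error in $J_t$ if we replace $S$ by
$$
S_t=\{s\in S:\|s-t\|\le\delta\}.
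$$
In particular $\E[\I_{G_t}J_t]$ is negligible for $t\notin S^{+\delta}$. So is $u\varphi(u)\int_{\R^2\setminus S^{+\delta}}f$, because $f(t)\le e^{-\ell^2/4}e^{-\dist(t,S)^2/4}$ outside $S^{+\delta}$.

\medskip
$\bullet$ \textit{Step 3: the remaining points.} Fix $t\in S^{+\delta}\setminus S$, work on $G_t$, and write $Z=Z_t$ and $H=H_t$. Since $r(s-t)>0$ on $S_t$, the condition $\max_{S_t}X_{t,x}\ge u$ is equivalent to
$$
x\ge\tau:=\min_{s\in S_t}\frac{u-Z(s)}{r(s-t)}.
$$
Taking $x=u$ in \eqref{peak} shows that $\tau\ge u$. Integrating the polynomial in \eqref{det} from $\tau$ to $\infty$, we get, up to a negligible term,
$$
J_t=(\tau-\tr H)\varphi(\tau)+(1+\det H)\overline\Phi(\tau).
$$
By \eqref{cov} and \eqref{taylor},
$$
\tau=u+\frac mu+O\Big(\frac{\ell^4}{u^3}\Big),\qquad\text{where}\quad
m=\min_{s\in S_t}\Big[\frac{u^2}2\|s-t\|^2-uZ(s)\Big]\in[0,\ell^2].
$$
Hence $\varphi(\tau)=\varphi(u)e^{-m}(1+O(\ell^4/u^2))$. Since $\|H\|\le\ell$ and $\overline\Phi(\tau)\le\varphi(u)/u$,
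$$
\frac{J_t}{u\varphi(u)}=e^{-m}\Big(1-\frac{\tr H}{u}\Big)+O\Big(\frac{\ell^4}{u^2}\Big).
$$

Choose a non-random point $p$ of $S$ nearest to $t$; it lies in $S_t$. Then $e^{-m}=f(t)\,e^{uZ(p)+\Delta}$, where
$$
\Delta=\max_{s\in S_t}\Big[u\big(Z(s)-Z(p)\big)-\frac{u^2}{2}\big(\|s-t\|^2-\|p-t\|^2\big)\Big].
$$
By \eqref{taylor}, $|uZ(p)|\le\ell^3/u$ and $0\le\Delta\le\ell^3/u$. Therefore
\begin{equation}\label{linear}
\frac{J_t}{u\varphi(u)}=f(t)+f(t)\Big(uZ(p)-\frac{\tr H}{u}\Big)+f(t)\Delta+O\Big(\frac{\ell^6}{u^2}\Big).
\end{equation}

The second term on the right is odd in $Z$. The law of $Z$ and the event $G_t$ are invariant under $Z\mapsto-Z$, so this term has expectation zero on $G_t$.

For the third term, let $w_1,w_2$ be the two coordinate vectors multiplied by $2\ell^2/u^2$. By \eqref{taylor}, for $s\in S_t$,
$$
u\big(Z(s)-Z(p)\big)\le\ell^2\|s-p\|\le u^2\max_{w\in\{\pm w_1,\pm w_2\}}\langle w,s-p\rangle .
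$$
So \eqref{point} gives $0\le f(t)\Delta\le D_{w_1}(t)+D_{w_2}(t)$. Taking the expectation of \eqref{linear} on $G_t$ and using \eqref{bad}, we obtain
\begin{equation}\label{local}
\left|\frac{\E[\I_{G_t}J_t]}{u\varphi(u)}-f(t)\right|\le D_{w_1}(t)+D_{w_2}(t)+O\Big(\frac{\ell^6}{u^2}\Big).
\end{equation}

\medskip
$\bullet$ \textit{Step 4: integration.} Let $V=\sigma_2(S^{+\delta}\setminus S)$. The set $S^{+\delta}\setminus S$ contains an open half-disc of radius $\delta$, centered at a point of $S$ with largest first coordinate. So $V\ge\pi\delta^2/2$, and every negligible term is $O(u^{-1}\varphi(u)V)$. Since $f\le1$, Step 2 also gives $\int_{\R^2\setminus S}f=O(V)$.

As $u^2\|w_i\|^2=4\ell^4/u^2$, inequality \eqref{integ} shows that the right-hand side of \eqref{local} has integral $O(\ell^6u^{-2}V)$ over $S^{+\delta}\setminus S$. Together with \eqref{first} and Step 2, this gives
$$
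\PP(M_S\ge u)=\frac{u\varphi(u)}{2\pi}\Big[\int_{\R^2}f+O(\ell^6u^{-2}V)\Big],
$$
which is the proposition. \qed

\end{document}
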